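\documentclass[11pt,leqno]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\title{The semiclassical approximation for all finite order mapping tori}
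\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the leading order contribution of every component to the Witten-Reshetikhin-Turaev invariants of a finite order mapping torus by classical invariants. The gauge group is any compact, simple, simply connected Lie group, and the flat connections may be reducible and degenerate. The contribution is an Abel-regularized integral of the square root of Reidemeister torsion. The regularization can be omitted unless the quotient surface is a sphere with three or four branch points. In both exceptional cases the torsion integral can diverge, so the semiclassical approximation conjecture fails as usually stated. We also show that the growth rate conjecture fails for finite order mapping tori: the exponent can be off by an arbitrarily large amount, and the Chern-Simons value of the trivial connection can be missing altogether.
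\end{abstract}

\section{Introduction}

Let $G$ be a compact, simple, simply connected Lie group and $X$ a closed oriented 3--manifold. Witten's path integral \cite{W} predicts that the quantum invariants $Z_G^{(k)}(X)$ of \cite{RT} are governed, for large level $k$, by the moduli space $\cM(X)$ of flat $G$--connections. For a flat connection $A$, let $h^i_A=\dim H^i(X,d_A)$, and let $\tau_X(A)$ and $\rho_A(X)$ be its adjoint Reidemeister torsion and $\rho$--invariant. After refinements by Freed and Gompf \cite{FG}, Jeffrey \cite{J} and Rozansky \cite{Ro}, the prediction was put in the following form by Andersen and Himpel \cite[Conjectures 1.3 and A.1]{AH}.

\begin{conj}[Semiclassical approximation]\label{conj}
In the Atiyah 2--framing, a component of $\cM(X)$ contributes to $Z_G^{(k)}(X)$ the leading order term
\[
k^{d}\,e^{2\pi ik\CS}\,\frac1{|Z(G)|}\int \sqrt{\tau_X(A)}\;e^{\pi i\rho_A(X)/4},
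\]
where $d$ is the largest generic value of $\frac12(h^1_A-h^0_A)$ on the component.
\end{conj}

The related \emph{growth rate conjecture} \cite[Conjecture 1.2]{A} says that the coefficient of $e^{2\pi ikq}$ in the asymptotic expansion has order $k^d$, where $d$ is the largest such value among the components with Chern-Simons invariant $q$.

The asymptotics are known for lens spaces and many torus bundles \cite{J}. For $\SU(2)$ and Seifert manifolds they were studied by Rozansky \cite{Ro}, Hansen \cite{Ha2}, Charles \cite{Ch}, and most recently in \cite{AHLMSS}. Charles and Jeffrey \cite{CJ} relate torsion to symplectic volume at irreducible connections on Seifert manifolds. Mapping tori with links are treated in \cite{AHJMM}, and mapping tori of infinite order, under smoothness assumptions, in \cite{AP}.

From now on $X=\Sigma_f$ is the mapping torus of an orientation preserving diffeomorphism $f$ of finite order $m$ of a closed surface $\Sigma$ of genus $g\ge2$. As in \cite{A,AH}, we use the gauge theoretic definition of $Z^{(k)}_G$. For $\SU(N)$ it agrees with the combinatorial one \cite{AU}. Let $F_c$ be the connected components of the fixed point set of $f$ on $\cM(\Sigma)$, and put $d_c=\dim_\C F_c$. Let $\cM(X)_c$ be the preimage of $F_c$ under restriction to $\Sigma$. Andersen \cite[Theorem 8.2]{A} proved that
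\begin{equation}\label{andersen}
Z_G^{(k)}(X)=\sum_c e^{2\pi ik\CS(c)}Z_c(k),\qquad Z_c(k)=\det(f)^{-\zeta/2}P_c(k).
\end{equation}
Here $\det(f)^{-\zeta/2}$ is a framing factor, $\zeta=\dim G+O(1/k)$ is the central charge, and $P_c$ is a polynomial of degree at most $d_c$.

The main theorem of Andersen and Himpel \cite[Theorems 1.5 and 1.6]{AH} identifies the leading term of $Z_c$ for components containing connections that are irreducible on $\Sigma$. Their argument takes place on the smooth part of $\cM(\Sigma)$. They show that their hypothesis holds for all $c$ if $G=\SU(N)$ and $\Sigma/\langle f\rangle$ has genus at least two. We remove the hypothesis. To do so we must change the conjectured formula in two ways.

First, we divide by the volume of the stabilizer $\Stab(A)$ instead of $|Z(G)|$, as suggested in \cite{J,Ro}. The quotient $\sqrt{\tau_X(A)}/\vol\Stab(A)$ is a density that needs no choice of volume on $H^0(X,d_A)$.

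Second, we regularize. If $a=A|_\Sigma$, the monodromy of $A$ acts on $H^{1,0}(\Sigma,\bar\partial_a)$. For $0<s<1$ put
\[
R_s(A)=\prod_{\lambda\ne1}\frac{1-\lambda}{1-s\lambda},
\]
where $\lambda$ runs through the eigenvalues of this action, with multiplicity. The multiplicity of $\lambda$ is the positive index of the Hermitian intersection form on the $\lambda$--eigenspace of $H^1(\Sigma,d_a)\otimes\C$. So $R_s$ is a topological quantity. It is uniformly bounded and tends to $1$ pointwise as $s\uparrow1$.

In Section \ref{moduli} we check that $d_c$ is the exponent in Conjecture \ref{conj}. We also define a manifold $\cM(X)_c^*$, which is open and dense in the part of $\cM(X)_c$ where this exponent is attained generically.

\begin{thm}\label{main}
For every $G$, every $f$ and every $c$ we have $Z_c(k)=b_ck^{d_c}+O(k^{d_c-1})$, where
\[
b_c=\lim_{s\uparrow1}\int_{A\in\cM(X)_c^*}R_s(A)\;e^{\pi i\rho_A(X)/4}\,\frac{\sqrt{\tau_X(A)}}{\vol\Stab(A)} .
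\]
The integral converges absolutely for each $s<1$.
\end{thm}

The next theorem says when the regularization is needed.

\begin{thm}\label{convergence}
\begin{enumerate}
\item[(i)] The integral of $\sqrt{\tau_X}/\vol\Stab$ over $\cM(X)_c^*$ is finite if and only if all connections in $\cM(X)_c^*$ have finite stabilizer. In that case
\[
b_c=\int_{A\in\cM(X)_c^*}\frac{1}{|\Stab(A)|}\sqrt{\tau_X(A)}\;e^{\pi i\rho_A(X)/4}.
\]
\item[(ii)] This is the case for all $G$ and $c$, unless $\Sigma/\langle f\rangle$ is a sphere with three or four branch points.
\item[(iii)] Let $G=\SU(2)$. If $\Sigma/\langle f\rangle$ is a sphere with three branch points, the integral diverges for the component of the trivial connection. There is also a divergent example with four branch points.
\end{enumerate}
\end{thm}

A finite stabilizer in $\SU(N)$ is the centre. So for $\SU(N)$, outside the two exceptional cases, every $Z_c$ is given by the formula of Conjecture \ref{conj}, integrated over $\cM(X)_c^*$. By (iii) that formula is false in general, for instance for $0$--surgery on any torus knot of genus at least two. Taking a principal value does not repair it (Remark \ref{pv}).

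Finally, the predicted leading terms can cancel.

\begin{thm}\label{growth}
Let $G=\SU(2)$, let $\tilde g\ge0$, and let $n\ge3$ be odd. There is an $f$ of prime order, whose quotient has genus $\tilde g$ and $n$ branch points, with the following properties. The exponent predicted at the Chern-Simons value $0$ is
\[
\max\{d_c:\CS(c)=0\}=3\tilde g-3+n .
\]
However, $\sum_{\CS(c)=0}Z_c(k)$ vanishes identically if $\tilde g\le1$, and has exact order $k^{3\tilde g-3}$ if $\tilde g\ge2$.
\end{thm}

For example, the Chern-Simons value $0$ does not occur in the expansion for the Seifert manifold $(0;(13,1),(13,3),(13,-4))$. The growth rate conjecture is asserted for finite order mapping tori in \cite[Theorem 1.2]{A}. Theorem \ref{growth} shows that it holds for them only as an upper bound, even under the hypothesis of \cite{AH}. A single $Z_c$ can also vanish (Remark \ref{zero}). We do not decide whether the terms of top order can cancel at all Chern-Simons values simultaneously.

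The plan of the proof of Theorem \ref{main} follows \cite{AH}: compute the top coefficient in the Lefschetz formula and compare it with torsion and $\eta$--invariants. The new step is to write the Lefschetz multiplicity along a singular stratum as a Molien integral. Weyl's integration formula then turns this into an integral over the flat connections on $X$ with a given restriction to $\Sigma$.

Section \ref{moduli} describes the moduli spaces. Section \ref{leading} computes the top coefficient of $P_c$. Section \ref{torsion} computes the classical invariants, and Section \ref{identify} proves Theorem \ref{main}. Theorems \ref{convergence} and \ref{growth} are proved in Sections \ref{conv} and \ref{rate}.

\section{The moduli spaces of flat connections}\label{moduli}

\subsection*{Conventions}

We normalize the inner product on $\mathfrak g$, Poincar\'e duality and the torsion as in \cite[Sections 2 and 4]{AH}. We write $X=\Sigma\times[0,1]/(x,1)\sim(f(x),0)$ and fix an $f$--invariant metric on $\Sigma$. Then $\cM=\cM(\Sigma)$ is a projective variety with an ample line bundle $\cL$, whose Chern class is represented by the symplectic form $\omega$. The map $f$ acts on $\cM$ by pulling back connections. It acts on functions and on sections of $\cL^k$ by push-forward along this map.

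\subsection*{Local models}

Let $a$ be a flat connection on $\Sigma$, with stabilizer $H$ and $\fh=\operatorname{Lie}H=H^0(\Sigma,d_a)$. Put
\[
U=H^1(\Sigma,d_a)\cong H^{0,1}(\Sigma,\bar\partial_a),\qquad E=U^*=H^{1,0}(\Sigma,\bar\partial_a).
\]
Let $\mu\colon U\to\fh^*$ be the quadratic moment map, so that $\mu^{-1}(0)/H=U\git H^\C$. We use two standard local models.
\begin{itemize}
\item The Kuranishi map assigns to each small $v\in\mu^{-1}(0)$ a flat connection $a_v$ with stabilizer $H_v$. It identifies the germ of $\mu^{-1}(0)/H$ at $0$ with the germ of $\cM$ at $[a]$ \cite{AMM,Hu}.
\item The family $\bar\partial_a+v$, with $v$ harmonic, identifies the complex analytic germ of $U\git H^\C$ at $0$ with that of $\cM$ at $[a]$. This is Luna's slice theorem; see \cite{La,AHR}.
\end{itemize}
Both constructions are canonical. Hence they are equivariant for all bundle automorphisms that preserve $a$ and cover an orientation preserving isometry. In both, the orbit type stratum through $[a]$ corresponds to $U^H$.

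Suppose that $[a]\in F_c$. Let $C$ be the set of bundle automorphisms $t$ that cover $f$ and preserve $a$. This is a coset of $H$ in a compact group $\tilde H$, which acts on cohomology by pull-back. A flat connection on $X$ restricting to $a$ is a pair $A=(a,t)$ with $t\in C$, and $\Stab(A)$ is the centralizer $Z_H(t)$. So the fibre of $\cM(X)$ over $[a]$ is the set $C/H$ of $H$--conjugacy classes. The Wang sequence gives
\begin{equation}\label{wang}
H^0(X,d_A)=\fh^t,\qquad 0\to\fh^t\to H^1(X,d_A)\to U^t\to0 .
\end{equation}
In particular $h^1_A-h^0_A=2\dim_\C U^t$.

Write $U=W\oplus U'$ with $W=U^{\tilde H}$, and let $E'\subset E$ be the dual of $U'$. The germ of $F_c$ at $[a]$ is $W\times(U'\git H^\C)^f$. The \emph{strata} of $F_c$ are the connected components of its intersections with the orbit type strata of $\cM$. They are smooth quasi-projective varieties, locally modelled on $W$.

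Call a stratum \emph{top} if it has dimension $d_c$. The closures of the top strata are the irreducible components of $F_c$ of dimension $d_c$. At a point of a top stratum the cone $(U'\git H^\C)^f$ has dimension zero, so it consists of the vertex alone. Hence top strata are open in $F_c$, and at their points
\begin{equation}\label{star}
t\in C,\quad v\in U^t,\quad \mu(v)=0\qquad\Longrightarrow\qquad v\in W .
\end{equation}

\subsection*{The domain of integration}

Call $t\in C$ \emph{regular} if $Z_H(t)$ acts trivially on $\fh^t$ and $\dim U^t$ is minimal on the connected component of $C$ containing $t$. Since $t\exp(\fh^t)$ is a slice for conjugation, the first condition says that $t$ has principal orbit type. So the regular elements form an open subset $C^{\rm reg}$ of full measure.

Let $t$ be regular. Then $S=Z_H(t)^0$ is a torus, with Lie algebra $\fs=\fh^t$. For small $\xi\in\fs$ we have $U^{t\exp\xi}=U^t\cap\ker\xi$, so by minimality $S$ acts trivially on $U^t$. For $v\in U^t$ the functional $\mu(v)$ is $t$--invariant, hence determined by its restriction to $\fs$. Therefore
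\begin{equation}\label{muzero}
\mu|_{U^t}=0\qquad\text{for regular }t.
\end{equation}

We define $\cM(X)_c^*$ to be the set of classes of pairs $(a,t)$ with $[a]$ in a top stratum of $F_c$ and $t$ regular.

\begin{lem}\label{domain}
The set $\cM(X)_c^*$ is open in $\cM(X)$, and it is a manifold with tangent spaces $H^1(X,d_A)$. At its points $U^t=W$ and $h^1_A-h^0_A=2d_c$.

If $h^1_A-h^0_A=2d$ on a nonempty open set $O\subset\cM(X)_c$, then $d\le d_c$. If $d=d_c$, then $O$ meets $\cM(X)_c^*$.
\end{lem}

\begin{proof}
By \eqref{star} and \eqref{muzero} we have $U^t=W$ on $\cM(X)_c^*$. For small $w\in W$ the connection $a_w$ is preserved by $\tilde H$ and has stabilizer $H$. Its cohomology groups, as representations of $\tilde H$, do not depend on $w$. Thus $(w,t)\mapsto(a_w,t)$ identifies $\cM(X)_c^*$ locally over the stratum with $W\times C^{\rm reg}/H$. By \eqref{wang} this proves the first part.

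The set $O$ contains a pair $(a,t)$ with $t$ regular. By \eqref{muzero}, $U^t$ meets the null cone only at $0$. So the homogeneous map $U^t\to U\git H^\C$ is finite. Its image is fixed by $f$, which gives $d\le d_c$. If $d=d_c$, then for dimension reasons there are arbitrarily small $v\in U^t$ with $[a_v]$ in a top stratum. Now $(a_v,t)\in O$, and a small change of $t$ gives a point of $O\cap\cM(X)_c^*$.
\end{proof}

The resulting formula for $d_c$ is that of \cite[Lemma 7.2]{A}.

\subsection*{The Chevalley-Weil formula}

Let $\Sigma/\langle f\rangle$ have genus $\tilde g$ and $n$ branch points, of orders $p_1,\dots,p_n$. Let $\cE$ be a flat unitary bundle on $\Sigma$ with a lift $t$ of $f$ such that $t^m=1$ on $\cE$. Equivalently, $\cE$ is a unitary representation of the orbifold fundamental group of the quotient. Let $e^{2\pi iw_{il}}$, $0\le w_{il}<1$, be the eigenvalues of its holonomy around the $i$th branch point. We orient the loops so that the sheaf of invariant holomorphic sections has degree $-\sum w_{il}$. Riemann-Roch on the quotient gives
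\begin{equation}\label{cw}
\dim H^{0,1}(\Sigma,\cE)^t-\dim H^0(\Sigma,\cE)^t=(\tilde g-1)\rk\cE+\sum_{i,l}w_{il}.
\end{equation}

Multiplying $t$ by $e^{2\pi ij/m}$ adds $j\nu_i/p_i$ to the weights $w_{il}$, modulo $1$. Here $\nu_i$ is prime to $p_i$ and $\sum\nu_i/p_i\in\Z$. We call $(\nu_i/p_i)$ the \emph{branching data}. All such data are realized by cyclic covers of order $\operatorname{lcm}(p_i)$. If the $\nu_i$ are chosen with $\sum\nu_i/p_i=0$, then $X$ is, up to orientation, the Seifert manifold $(\tilde g;(p_1,\nu_1),\dots,(p_n,\nu_n))$.

\begin{lem}\label{average}
Suppose that $\tilde g\ge1$ or $n\ge5$, and that $\cE\neq0$. After multiplying $t$ by a suitable $m$th root of unity, both $H^{0,1}(\Sigma,\cE)^t$ and $H^{0,1}(\Sigma,\bar\cE)^t$ are nonzero.
\end{lem}

\begin{proof}
Let $\|w\|$ be the distance from $w$ to $\Z$. By \eqref{cw}, both dimensions are at least $(\tilde g-1)\rk\cE+\sum\|w_{il}\|$. As the root of unity varies, $w_{il}$ runs uniformly through $\frac1{p_i}\Z/\Z$. The mean of $\|w_{il}\|$ is $\frac14$ if $p_i$ is even, and $\frac14(1-p_i^{-2})\ge\frac29$ if $p_i$ is odd. So the mean of the lower bound is at least $(\tilde g-1+\frac29n)\rk\cE$. This is positive, since $g\ge2$ forces $n\ge1$ when $\tilde g=1$.
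\end{proof}

\section{The leading order term of the Lefschetz number}\label{leading}

\subsection*{Local multiplicities}

Let $(\Lambda,\mathfrak m)$ be a Noetherian local $\C$--algebra with an automorphism $f$ of finite order that is trivial on the residue field. An equivariant module $M$ of finite length has an equivariant composition series, and $f$ acts on each factor by a root of unity. Let $\tr M$ be the sum of these roots of unity.

Suppose that $x_1,\dots,x_q\in\mathfrak m$ are eigenvectors of $f$ with eigenvalues $\lambda_j\ne1$, and that $\Lambda/(x)$ has finite length. Using Koszul homology, put
\[
\ell(\Lambda)=\prod_j(1-\lambda_j)^{-1}\sum_i(-1)^i\tr H_i(x;\Lambda).
\]

\begin{lem}\label{koszul}
\begin{enumerate}
\item[(a)] The number $\ell(\Lambda)$ does not depend on $x$.
\item[(b)] We have $\ell(\Lambda')=\ell(\Lambda)$ for every flat equivariant local homomorphism $\Lambda\to\Lambda'$ of such algebras with $\mathfrak m\Lambda'=\mathfrak m'$.
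\item[(c)] Let $\Lambda$ be the local ring at the vertex of an affine cone $\operatorname{Spec}\bigoplus_j\Lambda_j$, with $\Lambda_0=\C$. Suppose that $f$ preserves the grading and fixes only the vertex. Then
\[
\ell(\Lambda)=\lim_{s\uparrow1}\sum_js^j\tr(f|\Lambda_j).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Append to $x$ an eigenvector with eigenvalue $\lambda\neq1$. By the long exact sequence of Koszul homology, the alternating sum is multiplied by $1-\lambda$. Comparing two systems with their union proves (a).

In (b), tensoring with $\Lambda'$ commutes with Koszul homology and preserves composition series.

In (c), the homogeneous eigenvectors with eigenvalue different from $1$ cut out the fixed point set. So the $x_j$ can be chosen homogeneous. The series multiplied by $\prod(1-\lambda_js^{\deg x_j})$ is the alternating sum of the graded traces on Koszul homology. This is a polynomial in $s$, and we may put $s=1$.
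\end{proof}

\subsection*{The top coefficient}

We write $dt$ for the Haar measure on $C$ of total mass one.

\begin{prop}\label{top}
The coefficient of $k^{d_c}$ in $P_c$ is
\[
\sum_B\ell_B\int_B\frac{\omega^{d_c}}{d_c!},\qquad\text{where}\quad \ell_B=\lim_{s\uparrow1}\int_C\frac{dt}{\det(1-st|E')} .
\]
The sum is over the top strata $B$ of $F_c$, and $\ell_B$ may be computed at any point of $B$. The volumes are finite.
\end{prop}

\begin{proof}
We recall the definition of $P_c$ from \cite{BFQ} and \cite[Appendix B]{AH}. Embed $\cM$ equivariantly in a projective space $Y$, and let $\mathcal N^*$ be the conormal bundle of the fixed point set $Y^f$. Then $P_c(k)=\chi(F_c,\kappa_c\otimes\cL^k)$, where $\kappa_c\in K_0(F_c)\otimes\C$ is the part supported on $F_c$ of
\[
\lambda_{-1}(\mathcal N^*)^{-1}\sum_i(-1)^i\big[\operatorname{Tor}_i^{\cO_Y}(\cO_\cM,\cO_{Y^f})\big].
\]
In this formula each eigensheaf of $f$ is weighted by its eigenvalue.

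Let $V=\overline B$. In an affine chart, $Y^f$ is cut out by coordinates which are eigenvectors with eigenvalues different from $1$. Their Koszul complex computes the Tor sheaves. So the multiplicity of $\kappa_c$ along $V$ is $\ell(\cO_{\cM,V})$. The top coefficient of the Hilbert polynomial $P_c$ is therefore
\[
\sum_V\ell(\cO_{\cM,V})\,\frac{\deg_\cL V}{d_c!}.
\]

Take $[a]\in B$. The completion of $\cO_{\cM,[a]}$ is equivariantly isomorphic to the completion of $\Sym(W^*)\otimes\Sym(E')^H$. Let $\Lambda'$ be its localization at the prime ideal of $W$. Both $\cO_{\cM,V}$ and the local ring at the vertex of $\Sym(E')^H$ map to $\Lambda'$ as in Lemma \ref{koszul}(b). By Lemma \ref{koszul}(c) and Molien's formula,
\[
\ell(\cO_{\cM,V})=\lim_{s\uparrow1}\sum_js^j\tr\big(f|\Sym^j(E')^H\big)=\lim_{s\uparrow1}\int_C\sum_js^j\tr(t|\Sym^jE')\,dt=\ell_B .
\]

It remains to see that $\deg_\cL V=\int_B\omega^{d_c}$. The bundle $\cL$ has a continuous Hermitian metric with Chern form $\omega$ on every stratum. This is the metric of the Chern-Simons line bundle \cite{Fr}; a power of it is the Quillen metric \cite{Q} restricted to flat connections. Pull it back to a resolution of $V$. Its local weights are continuous, and plurisubharmonic off a proper subvariety. Hence they are plurisubharmonic. By Bedford and Taylor \cite{BT}, the Monge-Amp\`ere measure of this metric has total mass $\deg_\cL V$ and gives no mass to proper subvarieties.
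\end{proof}

\section{Reidemeister torsion and the $\rho$--invariant}\label{torsion}

The computations of this section extend those of \cite[Sections 5 and 6]{AH} to connections with arbitrary stabilizer.

\subsection*{The torsion density}

By Poincar\'e duality, $\sqrt{\tau_X(A)}$ is an element of $|\det H^0(X,d_A)|\otimes|\det H^1(X,d_A)|^{-1}$. A Lebesgue measure $d\xi$ on $H^0(X,d_A)$ thus turns it into a density on $H^1(X,d_A)$. The same measure defines $\vol\Stab(A)$, and the quotient of the two does not depend on $d\xi$.

\begin{prop}\label{density}
Let $\varphi$ be a nonnegative or integrable function on $\cM(X)_c^*$. Then
\[
\int_{\cM(X)_c^*}\varphi\,\frac{\sqrt{\tau_X}}{\vol\Stab}
=\sum_B\int_{[a]\in B}\frac{\omega^{d_c}}{d_c!}\int_C\frac{\varphi(a,t)\,dt}{|\det(1-t|E')|}.
\]
\end{prop}

\begin{proof}
Let $A=(a,t)\in\cM(X)_c^*$, and let $\phi\in H^1(X;\Z)$ be the class of the fibration. The action of $t$ on $H^\bullet(\Sigma,d_a)$ is semisimple. So a basis of $H^i(X,d_A)$ is given by a lift of a basis of $H^i(\Sigma,d_a)^t$, together with $\phi$ times a basis of $H^{i-1}(\Sigma,d_a)^t$. The torsion of $X$ equals the torsion of the Wang sequence \cite[Section 4]{AH}. In these bases it is
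\[
\prod_{i=0}^2\big|{\det}'\big(1-t|H^i(\Sigma,d_a)\big)\big|^{(-1)^i}
=\frac{|\det(1-t|\fh/\fh^t)|^2}{|\det(1-t|E')|^2},
\]
where $\det'$ omits the eigenvalue zero. We have used that $H^2(\Sigma,d_a)\cong\fh^*$ and $U^t=W$.

Choose a basis of $\fh^t$ of unit $d\xi$--volume, the dual basis of $H^2(\Sigma,d_a)^t$, and a symplectic basis of $W$. The Poincar\'e pairings between the resulting bases of $H^i(X,d_A)$ and $H^{3-i}(X,d_A)$ are block triangular with determinant $\pm1$. So, in terms of \eqref{wang},
\begin{equation}\label{sqrt}
\frac{\sqrt{\tau_X(A)}}{\vol\Stab(A)}
=\frac1{|\det(1-t|E')|}\cdot\frac{|\det(1-t|\fh/\fh^t)|\,d\xi}{\vol Z_H(t)}\cdot\frac{\omega^{d_c}}{d_c!}.
\end{equation}

The middle factor is the push-forward of $dt$ to $C^{\rm reg}/H$. This is Weyl's integration formula. Indeed, for small $\xi$ the map
\[
H/Z_H(t)\times\fh^t\to C,\qquad (x,\xi)\mapsto x\,te^\xi x^{-1},
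\]
is a diffeomorphism onto a neighbourhood of the orbit of $t$. Its Jacobian at $\xi=0$ is $|\det(1-t|\fh/\fh^t)|$, and $\vol(H/Z_H(t))=\vol C/\vol Z_H(t)$. Fubini's theorem and the local product structure in Lemma \ref{domain} finish the proof.
\end{proof}

\subsection*{The $\eta$--invariant}

Give $X$ the local product metric. Let $D_A(\alpha,\beta)=(d_A^*\beta,d_A\alpha+*d_A\beta)$ be the odd signature operator. Then $\rho_A(X)=\eta(D_A)-\eta(D_\theta)$, where $\theta$ is the trivial connection. The following formula is due to Bohn \cite{Bo}. We include a proof, to fix signs and to make clear that $A$ may be reducible.

\begin{lem}\label{eta}
Let $A=(a,t)$, and let $e^{2\pi i\vartheta_j}$, $0<\vartheta_j<1$, be the eigenvalues different from $1$ of $t$ on $E$. Then $\eta(D_A)=\sum_j(2-4\vartheta_j)$.
\end{lem}

\begin{proof}
View $D_A$ as acting on paths $y\mapsto\psi(y)$ of forms on $\Sigma$ with $\psi(y+1)=t^*\psi(y)$. Then $D_A=\gamma(\partial_y+Q)$, where $\gamma^2=-1$ and $Q$ is a self-adjoint operator on $\Sigma$. It anticommutes with $\gamma$, and its kernel consists of the harmonic forms. Both $\gamma$ and $Q$ commute with $t$.

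On paths orthogonal to $\ker Q$, the involution $Q/|Q|$ anticommutes with $D_A$. On paths in $H^0\oplus H^2\cong\fh\oplus\fh$, so does the involution $1\oplus(-1)$. These parts have symmetric spectrum.

On $H^1$ the operator $\gamma$ is the Hodge star, which is $-i$ on $E$. So an eigenvalue $e^{2\pi i\vartheta}$ of $t$ on $E$ gives the spectrum $2\pi(\vartheta+\Z)$. Its $\eta$--invariant is $1-2\vartheta$ if $0<\vartheta<1$, and $0$ if $\vartheta=0$. Since $D_A$ is real, $\bar E$ contributes the same amount.
\end{proof}

\section{Identifying the classical invariants}\label{identify}

\begin{proof}[Proof of Theorem \ref{main}]
For $\lambda=e^{2\pi i\vartheta}$ with $0<\vartheta<1$ we have
\[
\frac1{1-\lambda}=\frac{e^{\pi i(2-4\vartheta)/4}}{|1-\lambda|}.
\]
At a point of $\cM(X)_c^*$, the eigenvalues of $t$ on $E$ different from $1$ are exactly those on $E'$. So Lemma \ref{eta} gives
\[
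\frac{R_s(A)\,e^{\pi i\eta(D_A)/4}}{|\det(1-t|E')|}=\frac1{\det(1-st|E')} .
\]
For fixed $s<1$ the right hand side is bounded. By Proposition \ref{density} the integral in the theorem therefore converges absolutely, and it equals
\[
e^{-\pi i\eta(D_\theta)/4}\sum_B\int_B\frac{\omega^{d_c}}{d_c!}\int_C\frac{dt}{\det(1-st|E')} .
\]
The inner integral is constant along $B$. By Proposition \ref{top}, the limit as $s\uparrow1$ exists and is $e^{-\pi i\eta(D_\theta)/4}$ times the coefficient of $k^{d_c}$ in $P_c$. Finally, the framing factor in \eqref{andersen} is $e^{-\pi i\eta(D_\theta)/4}+O(1/k)$ by \cite[Equation (7.4)]{AH}.
\end{proof}

By \cite[Theorem 8.1]{AH}, the phase can equally be written in terms of spectral flow.

\section{Convergence of the torsion integral}\label{conv}

By Proposition \ref{density}, the torsion integral is finite if and only if
\[
I_B=\int_C\frac{dt}{|\det(1-t|E')|}
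\]
is finite for every top stratum $B$.

\begin{proof}[Proof of Theorem \ref{convergence}(i)]
If $\fh^t=0$ for all regular $t$, then $C$ consists of finitely many $H$--orbits. So $I_B<\infty$. The formula for $b_c$ follows by dominated convergence, since $|1-\lambda|\le2|1-s\lambda|$ for $|\lambda|=1$.

Now suppose that $S=Z_H(t)^0$ is nontrivial for some regular $t$. Consider the map $H/S\times S\to C$, $(x,u)\mapsto xtux^{-1}$. Its Jacobian is $|\det(1-tu|\fh/\fs)|$. It is real algebraic, so its regular fibres have bounded cardinality. Hence $I_B$ is at least a positive constant times
\begin{equation}\label{torusint}
\int_S\frac{|\det(1-tu|\fh/\fs)|}{|\det(1-tu|E')|}\,du .
\end{equation}

Split the complexified adjoint bundle of $a$ into flat weight bundles $\cE_\alpha$ for $S$. The weight zero contributes a positive constant to the integrand. Nontrivial weights occur because $G$ is semisimple. For each of them, Riemann-Roch gives
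\[
\dim H^{1,0}(\Sigma,\cE_\alpha)-\dim H^0(\Sigma,\cE_\alpha)=(g-1)\rk\cE_\alpha>0 .
\]

Fix a primitive character $\beta$ of $S$ of which some nontrivial weight is a power. An eigenvector of $t$ of weight $\beta^j$ contributes $|j|$ factors of the form $|\beta(u)-z|$, with $|z|=1$. Summing over $j\ne0$, we find more such factors in the denominator of \eqref{torusint} than in the numerator. So some $z$ occurs more often in the denominator. The factors belonging to the other primitive characters are finite and nonzero at a generic point of the hypersurface $\beta(u)=z$. Thus the integrand has a pole along a real hypersurface, and \eqref{torusint} diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}(ii)]
Since $g\geq2$, the assumption means that $\tilde g\ge1$ or $n\ge5$. Suppose that $(a,t)\in\cM(X)_c^*$ and that $S$ is nontrivial. We now write weights additively. Choose a weight $\alpha\neq0$ of the adjoint bundle such that $2\alpha$ is not a weight.

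The element $t^m\in H$ commutes with $t$ and $S$. Let $\cE\subset\cE_\alpha$ be one of its eigenbundles. The torus $S$ acts on $\cE$ through all of $\mathrm U(1)$. So we can choose $u\in S$ such that $t'=tu$ satisfies $t'^m=1$ on $\cE$, and such that the conclusion of Lemma \ref{average} holds for $t'$. We obtain unit vectors $v_\pm\in U^{t'}$ of weights $\pm\alpha$. Put $v=v_++v_-$.

We claim that $\mu(v)=0$. As $v$ is fixed by $t'$, it is enough to show that the Hermitian product $\langle\xi v,v\rangle$ vanishes for every weight vector $\xi\in\fh^{t'}\otimes\C$. This is clear unless $\xi$ has weight $0$ or $\pm2\alpha$, and the weights $\pm2\alpha$ do not occur. If $\xi$ has weight $0$, it is fixed by $u$ and $t'$, hence by $t$. Then $\xi\in\fs\otimes\C$, and $\langle\xi v,v\rangle$ is a multiple of $|v_+|^2-|v_-|^2=0$.

By \eqref{star} we get $v\in W$. This is impossible, because $S$ does not fix $v$.
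\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}(iii)]
In each case we exhibit an isolated fixed point $[a]$ over which all flat connections on $X$ have infinite stabilizer. Then $F_c=\{[a]\}$, and (i) applies.

\emph{Three branch points.} Apply \eqref{cw} to the trivial line bundle. The eigenvalue $1$ does not occur in $H^{1,0}(\Sigma)$. For any other $\lambda$, the multiplicities of $\lambda$ and $\bar\lambda$ add up to at most $1$. So $f$ has no invariant vector in $\Sym^2H^{1,0}(\Sigma)$.

At the trivial connection we have $H=\SU(2)$ and $U=H^{0,1}(\Sigma)\otimes\mathfrak{sl}_2$. The quadratic invariants form the space $\Sym^2H^{1,0}(\Sigma)$. They cut out the null cone, since a totally isotropic subspace of $\mathfrak{sl}_2$ lies in a nilpotent line. They all vanish at a fixed point of $U\git H^\C$. So the trivial connection is an isolated fixed point. Here $C\cong\SU(2)$, and every stabilizer contains a circle.

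This applies to $0$--surgery on the $(p,q)$ torus knot of genus at least two, where the branching orders are $p$, $q$ and $pq$.

\emph{Four branch points.} Take $m=3$, $\tilde g=0$ and branching data $(\frac13,\frac13,\frac23,\frac23)$, so that $g=2$. Let $L$ be the equivariant flat line bundle with weights $(\frac23,\frac13,0,0)$, and let $a=L\oplus L^{-1}$. The weights of $L^2$ are not a multiple of the branching data, so $L^2$ is nontrivial on $\Sigma$. Hence $H=\mathrm U(1)$ and
\begin{equation}\label{abelian}
U=H^{0,1}(\Sigma)\oplus H^{0,1}(\Sigma,L^2)\oplus H^{0,1}(\Sigma,L^{-2}).
\end{equation}
By \eqref{cw}, the given lift of $f$ acts on each of the last two summands, which are lines, by $e^{-2\pi i/3}$. The invariant ring is generated by $H^{1,0}(\Sigma)$ and the product of the coordinates on these lines. None of the generators has eigenvalue $1$. So $[a]$ is an isolated fixed point, and all stabilizers over it equal $\mathrm U(1)$.
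\end{proof}

\begin{rem}\label{pv}
Consider the trivial connection in the case of three branch points. Let $\lambda_1,\dots,\lambda_g$ be the eigenvalues of $f$ on $H^{1,0}(\Sigma)$. Up to a constant phase, the unregularized semiclassical integral is
\[
\frac12\oint_{|z|=1}\frac{(1-z)(1-z^{-1})}{\prod_j(1-\lambda_j)(1-\lambda_jz)(1-\lambda_jz^{-1})}\,\frac{dz}{2\pi iz}.
\]
All poles of this form are simple and lie on the unit circle. So its principal value is half the sum of all residues, which is zero. For $g=2$, however, the ring $\Sym(E)^H$ is freely generated by $\Sym^2H^{1,0}(\Sigma)$. Hence
\[
P_c=\frac1{(1-\lambda_1^2)(1-\lambda_1\lambda_2)(1-\lambda_2^2)}\ne0 .
\]
\end{rem}

\begin{rem}\label{zero}
The regularized integral can vanish. Take $m=8$, $\tilde g=0$ and branching data $(\frac18,\frac58,\frac14)$, so that $g=3$. Let $L$ have weights $(0,\frac34,\frac14)$, and let $a=L\oplus L^{-1}$. Again $H=\mathrm U(1)$ and \eqref{abelian} holds.

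Both $L^2$ and $L^{-2}$ have weights $(0,\frac12,\frac12)$. Put $\epsilon=e^{2\pi i/8}$. By \eqref{cw}, the eigenvalues on the dual of each of the last two summands of \eqref{abelian} are $\epsilon^5$ and $\epsilon^7$. So $\Sym(E)^H$ is the tensor product of $\Sym H^{1,0}(\Sigma)$ and $\C[x_{11},x_{12},x_{21},x_{22}]/(x_{11}x_{22}-x_{12}x_{21})$. The $x_{ij}$ have eigenvalues $i,-1,-1,-i$. Thus $[a]$ is an isolated fixed point. The relation is $f$--invariant, so the series in Lemma \ref{koszul}(c) has numerator $1-s^4$. Therefore $Z_c(k)=0$ for all $k$.
\end{rem}

\section{The growth rate}\label{rate}

In this section $G=\SU(2)$ and we prove Theorem \ref{growth}. Choose a prime
\[
p\equiv1\pmod{4\cdot3\cdot5\cdots n},
\]
and let $\chi$ be the Legendre symbol modulo $p$. By quadratic reciprocity,
\begin{equation}\label{residues}
\chi(b)=1\qquad\text{for all odd $b$ with }|b|\le n .
\end{equation}
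Let $\nu_1,\dots,\nu_n$ be integers with sum zero that represent the $n$th roots of unity modulo $p$. Let $\nu_i^*$ be their inverses modulo $p$. Then $\sum\nu_i^*\equiv0$ and $\nu_1^*\not\equiv\pm\nu_2^*$. Let $f$ have order $p$, quotient genus $\tilde g$ and branching data $(\nu_i/p)$. The example in the introduction is $n=3$, $p=13$, $\tilde g=0$.

\subsection*{The predicted exponent}

Let $(a,t)\in\cM(X)_c^*$. If its stabilizer is finite, then $t^p$ is central. Formula \eqref{cw} for the adjoint bundle then gives $d_c\le3\tilde g-3+n$. Otherwise $U^t$ is fixed by the circle $S$. Then $d_c=\tilde g$, and the same bound holds.

We show that the bound is attained on the component of the trivial connection, which has $\CS(c)=0$. This is clear if $(\tilde g,n)=(0,3)$. Otherwise there is a $p$th root of unity $\lambda\ne1$ such that both $\lambda$ and $\bar\lambda$ are eigenvalues of $f$ on $H^{0,1}(\Sigma)$. This follows from \eqref{cw} if $\tilde g\ge1$, and from Lemma \ref{average} if $\tilde g=0$. By \eqref{cw}, the two multiplicities add up to $2\tilde g-2+n$.

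At the trivial connection, choose $t\in C\cong\SU(2)$ with adjoint eigenvalues $1,\lambda,\bar\lambda$. Then $Z_H(t)$ is a circle. The space $U^t$ has dimension $3\tilde g-2+n$, and it contains weights of both signs. So $U^t\git\C^*$ has dimension $3\tilde g-3+n$. On $U^t$ the moment maps of $H$ and of the circle have the same zeros. Hence the homogeneous map $U^t\git\C^*\to U\git H^\C$ is finite. Its image is fixed by $f$, so $d_c\ge3\tilde g-3+n$.

\subsection*{The actual contribution}

Put $K=k+2$, $M=2\tilde g-2+n$ and $e(x)=e^{2\pi ix}$. We use the surgery formula for Seifert manifolds, \cite[Section 2]{Ro} and \cite[Theorem 8.4]{Ha1}. (Liu \cite{Li} also evaluates it on periodic mapping tori, for a different purpose.) For one of the two orientations of $X$, whose choice does not affect the theorem, it reads
\begin{align*}
Z^{(k)}_{\SU(2)}(X)&=c_0\,e^{i\gamma/K}K^{\tilde g-1}\sum_{\beta=1}^{K-1}\frac{\prod_{j=1}^n\Gamma_j(\beta)}{\sin^M(\pi\beta/K)},\\
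\Gamma_j(\beta)&=\sum_{\delta=\pm1}\delta\;e\Big(\frac{-\delta\beta}{2Kp}\Big)\sum_{l\bmod p}e\Big(\frac{K\nu_j^*l^2+(\delta\nu_j^*-\beta)l}{p}\Big).
\end{align*}
Here $\gamma$ is a real constant, and $c_0,c_1,c_2$ denote nonzero constants independent of $K$.

If $p$ divides $K$, then $\Gamma_j(\beta)=0$ unless $\beta\equiv\pm\nu_j^*$. So $\Gamma_1\Gamma_2=0$, and the invariant vanishes.

Otherwise choose $J$ with $2KJ\equiv1\pmod p$, and put $\kappa=(2KJ-1)/p$. This is an odd integer. Let $2^*$ be the inverse of $2$ modulo $p$. Completing the square in the Gauss sum gives
\[
\Gamma_j(\beta)=\chi(K\nu_j)\sqrt p\;e\Big(-\frac{2^*J(\nu_j^*+\nu_j\beta^2)}p\Big)\,2i\sin\frac{\pi\beta\kappa}K .
\]
The exponential factors cancel in the product, because $\sum\nu_j\equiv\sum\nu_j^*\equiv0$. Also $\chi(K)^n=\chi(2)\chi(J)$, since $n$ is odd. Write $(2i\sin x)^n=\sum_b\sigma_be^{ibx}$, where $b$ is odd and $|b|\le n$. Then
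\begin{equation}\label{verlinde}
Z^{(k)}_{\SU(2)}(X)=c_1\,e^{i\gamma/K}K^{\tilde g-1}\chi(J)\sum_b\sigma_b\sum_{\beta=1}^{K-1}\frac{e^{\pi i\beta b\kappa/K}}{\sin^M(\pi\beta/K)} .
\end{equation}

For an odd integer $x$ with $0<x<2K$ we have the classical identity
\[
\sum_{\beta=1}^{K-1}\frac{e^{\pi i\beta x/K}}{\sin^M(\pi\beta/K)}=-\Res_{z=0}\frac{e^{ixz}}{\sin^Mz}\,\frac{2iK}{e^{2iKz}-1}.
\]
Indeed, $M$ is odd, so the function on the right has period $\pi$. It decays as $\operatorname{Im}z\to\pm\infty$, so its residues in a period strip add up to zero.

Let $\{\cdot\}$ denote the fractional part. Modulo $2K$, the integer $b\kappa$ equals $2K\{bJ/p\}-b/p$, which lies in $(0,2K)$ when $K>n$. So \eqref{verlinde} equals $c_2e^{i\gamma/K}Q_J(K)$, where
\[
Q_J(K)=K^{\tilde g}\chi(J)\sum_b\sigma_b\Res_{z=0}\frac{e^{-ibz/p}}{\sin^Mz}\,\frac{e^{2iKz\{bJ/p\}}}{e^{2iKz}-1}.
\]
This is a Laurent polynomial in $K$ whose coefficients depend only on $J$ modulo $p$, that is, on $K$ modulo $p$. For $p\mid K$ we put $Q_0=0$.

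Expanding the dependence on $K$ modulo $p$ in characters gives the asymptotic expansion of the invariant. This expansion is unique. So its part with Chern-Simons value $0$ is $c_2e^{i\gamma/K}$ times the mean $\bar Q=\frac1p\sum_JQ_J$.

To compute the mean, use the generalized Bernoulli numbers $B_{j,\chi}$ and the function
\[
\Psi(w)=\sum_{J=1}^{p-1}\chi(J)\frac{e^{wJ/p}}{e^w-1}=\sum_{j\ge1}\frac{B_{j,\chi}}{j!}\Big(\frac wp\Big)^{j-1},
\]
which is holomorphic at $0$. The substitution $J\mapsto bJ$ and \eqref{residues} give
\[
\sum_J\chi(J)\frac{e^{w\{bJ/p\}}}{e^w-1}=\chi(b)\Psi(w)=\Psi(w),
\]
which does not depend on $b$. The sum over $b$ therefore recombines to a power of a sine:
\[
\bar Q(K)=\frac{(-2i)^n}p\,K^{\tilde g}\Res_{z=0}\frac{\sin^n(z/p)}{\sin^{2\tilde g-2+n}z}\,\Psi(2iKz).
\]

If $\tilde g\le1$, the function under the residue is holomorphic at $0$, so $\bar Q=0$. If $\tilde g\ge2$, the quotient of sines has a pole of order exactly $2\tilde g-2$. Then $\bar Q$ is a polynomial of degree at most $3\tilde g-3$, and its coefficient in that degree is a nonzero multiple of $B_{2\tilde g-2,\chi}$. The character $\chi$ is even and primitive, so the functional equation of $L(s,\chi)$ shows that $B_{2\tilde g-2,\chi}$ is a nonzero multiple of $L(2\tilde g-2,\chi)\ne0$. This proves Theorem \ref{growth}. \qed

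\end{document}
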